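\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\renewcommand{\Pr}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\F}{\overline F}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
\Large\textbf{Two-sided tail estimates for Galton--Watson processes\\
with arbitrary offspring distributions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the upper tail of a Galton--Watson process $Z_n$ up to absolute
constants, with no assumption on the offspring distribution. A function
$\Phi$, computed by iterating capped generating functions, satisfies
$C^{-1}\Pr\{Z_n\ge 4x\}\le\Phi(x)\le C\,\Pr\{Z_n\ge x/C\}$
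for all $n$ and $x$ and in every varying environment, with one numerical
constant $C$. This covers the limit $W$ of every supercritical process with
finite mean. For heavy tails we also give a closed form which needs no
regularity, and exact asymptotics for all intermediate regularly varying
distributions with finite mean, including those with $\E\xi\log\xi=\infty$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $Z_n$ be a Galton--Watson process in a varying environment, that is,
$$
Z_0=1,\qquad Z_k=\sum_{i=1}^{Z_{k-1}}\xi_{k,i},
$$
where the family sizes $\xi_{k,i}$ are independent and $\xi_{k,i}$ is a copy
of a random variable $\xi_k$ with values in $\Z^+=\{0,1,\ldots\}$. We exclude
the trivial case $\xi_k\equiv0$.

By the \emph{supercritical case} we mean that all $\xi_k$ are distributed as
one variable $\xi$, with tail $\F(y):=\Pr\{\xi>y\}$ and mean $m\in(1,\infty)$.
Then, by the theorem of Seneta \cite{S} and Heyde \cite{He}, there are
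constants $c_n$ with $c_{n+1}/c_n\to m$ such that $Z_n/c_n$ converges a.s.\ to
a finite limit $W$ with $\Pr\{W>0\}>0$. If $\E\xi\log\xi<\infty$, we take
$c_n=m^n$ and write $W_n:=Z_n/m^n$, $W_\infty:=W$.

The aim of this paper is to find the size of $\Pr\{Z_n\ge x\}$, for all $n$
and $x$, without assuming anything about the offspring distributions.

So far the upper tail has been studied one class of distributions at a time.
For bounded $\xi$, the tail of $W$ was described by Harris \cite{Ha}, Biggins
and Bingham \cite{BB}, and Fleischmann and Wachtel \cite[Remark 3]{FW}.
Regularly varying $\xi$ was treated by Bingham and Doney \cite{BD} and De
Meyer \cite{M}. Our starting point is the paper of Denisov, Korshunov and
Wachtel \cite{DKW}. They proved that, uniformly in $n$,
\begin{equation}\label{DKW}
\Pr\{W_n>x\}\sim G_n(x):=\sum_{i=0}^{n-1}m^i\F(m^{i+1}x)
\quad\mbox{as }x\to\infty
\end{equation}
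for several classes of heavy tails. These include intermediate regularly
varying tails satisfying $\F(xy)\le c\F(x)/y^{1+\delta}$, regular
Weibull-type tails with shape below $1/2$, and regularly varying tails of
index $-1$ with $\E\xi\log\xi<\infty$.

Known non-asymptotic results are mostly one-sided. Nagaev and Wachtel
\cite{NW} proved upper bounds of Fuk--Nagaev type \cite{FN} for critical
processes. Fernley and Jacob \cite{FJ} gave an exponential upper bound which
is uniform over bounded offspring distributions, and Ayuso Ventura and Berger
\cite{AB} gave upper bounds for truncated heavy tails. In a varying
environment, Kersting \cite{K} estimated the survival probability from both
sides under a regularity condition.

For sums of independent random variables, the problem has a solution which is
free of assumptions. Following Hahn and Klass \cite{HK} and Lata\l a
\cite{L}, Hitczenko and Montgomery-Smith \cite{HM} found the tail of any sum
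of independent nonnegative variables, up to absolute constants in the
probability and in the level. We prove a theorem of this kind for branching
processes.

Fix $n\ge1$ and $x>0$. We use two backward recursions. The first is
$$
h_n:=1-e^{-1/x},\qquad h_{k-1}:=1-\E(1-h_k)^{\xi_k}.
$$
Thus $h_k=1-\E\{e^{-Z_n/x}\mid Z_k=1\}$, and $1/h_k$ is roughly the number of
particles needed in generation $k$ to produce $x$ particles in generation $n$.
The second iterates the generating functions \emph{capped} at a level $T>1$:
\begin{equation}\label{def.s}
s_n(T):=T^{1/x},\qquad s_{k-1}(T):=\E\min\bigl(s_k(T)^{\xi_k},\,T\bigr).
\end{equation}
Both are finite for every offspring distribution. For $z\in\Z^+$ put
$$
\Theta_k(z):=\inf_{T>1}\frac{\min(s_k(T)^z,T)-1}{T-1},
$$
and define
\begin{equation}\label{def.Phi}
\Phi(x)=\Phi_n(x):=h_0\min\biggl\{1,\ \frac{\Theta_0(1)^2}{h_0^2}
+\sum_{k=1}^n\frac{\E\{\Theta_k(\xi_k)^2;\,\xi_k\ge2\}}{h_{k-1}}\biggr\}.
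\end{equation}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all distributions of
$\xi_1,\ldots,\xi_n$, all $n\ge1$ and all $x>0$,
$$
C^{-1}\Pr\{Z_n\ge4x\}\le\Phi(x)\le C\,\Pr\{Z_n\ge x/C\}.
$$
\end{theorem}

The parts of \eqref{def.Phi} correspond to different ways of reaching the
level $x$. When the minimum equals one, fluctuations of ordinary size suffice.
The term with $\Theta_0(1)$ accounts for a collective effort spread over many
generations. The $k$th term of the sum accounts for one exceptional family in
generation $k$, possibly helped by its descendants. We shall see that
$\Theta_k(z)=1$ for $z\ge1/h_k$, so the sum contains the analogue of the
series \eqref{DKW}.

Since $C$ is absolute, the estimate can be passed to the limit, averaged and
integrated. In the supercritical case, for every offspring distribution,
$$
C^{-1}\Pr\{W>4x\}\le\limsup_{n\to\infty}\Phi_n(c_nx)\le C\,\Pr\{W\ge x/C\}.
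$$
In a random environment, Theorem \ref{thm:main} holds for the annealed
probabilities with $\E\Phi$ in place of $\Phi$. For every $p\ge1$, the norm
$(\E Z_n^p)^{1/p}$ is within an absolute factor of
$(p\int_0^\infty x^{p-1}\Phi(x)dx)^{1/p}$. The case $n=2$ is that of a
randomly stopped sum with no relation between the tails of the counting
variable and of the summands, a problem singled out in \cite{DKW}.

The main step towards Theorem \ref{thm:main} is the following result. It says
that the single recursion \eqref{def.s} already gives the tail on the
logarithmic scale.

\begin{theorem}\label{thm:log}
We always have $\Pr\{Z_n\ge x\}\le2\min(h_0,\Theta_0(1))$. Conversely, for
every $\eps\in(0,1)$ there is a constant $C_\eps$, depending only on $\eps$,
such that
$$
\min(h_0,\Theta_0(1))\le C_\eps\,h_0^\eps\,\Pr\{Z_n\ge x/C_\eps\}^{1-\eps}.
$$
\end{theorem}

The price of this generality is a constant factor in the level, so these
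theorems do not replace exact asymptotics. We next turn to the heavy-tailed
supercritical case, where more explicit statements are possible. The first
shows what becomes of \eqref{DKW} when regularity of the tail is dropped.

\begin{theorem}\label{thm:closed}
In the supercritical case, let $\E\xi^{1+\delta}<\infty$ for some $\delta>0$
and let $\liminf_{y\to\infty}y^{-1}\log\F(y)>-\infty$. Fix $y_0\ge1$ with
$\F(y_0)\le1/e$ and put
$$
H_n(x):=G_n(x)+\sup_{y_0\le y\le x}\F(y)^{x/y}.
$$
Then there is a constant $C$, depending on $\F$ and $y_0$, such that for all
sufficiently large $x$ and all $2\le n\le\infty$,
$$
C^{-1}H_n(Cx)\le\Pr\{W_n>x\}\le H_n(x/C).
$$
\end{theorem}

So the only competitor of one very large family is a group of about $x/y$
families of a common size $y$. If $\xi$ is subexponential, then
$\F(y)^2\le\F(2y)$ for large $y$. With $y_0$ large, the supremum is then at
most $\F(x/2)$, and $G_n$ alone describes the tail. In general it does not.

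\begin{example}
Let $\Pr\{\xi=a_j\}=ca_j^{-2}$, where $a_j=2^{j!}$, $j\ge1$. For $x=Ka_j$ with
$1\le K\le j$, we have $G_\infty(x)=O(a_j^{-j-1})$, while the supremum equals
$a_j^{-(2+o(1))K}$. If $K\to\infty$ and $K=o(j)$, then $-\log\Pr\{W>x\}$ is of
order $K\log a_j$. Hence $\Pr\{W>x\}$ is much larger than $G_\infty(x/C)$, for
every fixed $C$.
\end{example}

Finally, the normalisation by $h_k$ leads to exact asymptotics under no moment
condition beyond $m<\infty$. Recall that $\F$ is \emph{intermediate regularly
varying} if
$\lim_{\eps\downarrow0}\liminf_{y\to\infty}\F((1+\eps)y)/\F(y)=1$.

\begin{theorem}\label{thm:exact}
In the supercritical case, let $\F$ be intermediate regularly varying. Then,
uniformly in $n$,
\begin{equation}\label{exact.n}
\Pr\{Z_n>x\}\sim\sum_{k=1}^n\frac{h_0}{h_{k-1}}\F(1/h_k)
\quad\mbox{as }h_0=1-\E e^{-Z_n/x}\to0.
\end{equation}
With $h(x):=1-\E e^{-W/x}$,
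\begin{equation}\label{exact.W}
\Pr\{W>x\}\sim\sum_{k=1}^\infty\frac{h(x)}{h(m^{k-1}x)}
\F\bigl(1/h(m^kx)\bigr)\quad\mbox{as }x\to\infty.
\end{equation}
In particular, if $\F$ is regularly varying with index $-1$, then
\begin{equation}\label{exact.1}
\Pr\{W>x\}\sim\frac{h(x)}{m\log m}\int_{1/h(x)}^\infty\F(y)dy.
\end{equation}
\end{theorem}

If $\E\xi\log\xi<\infty$, then $h(x)\sim1/x$, and we recover the asymptotics
of Theorems 1 and 4 in \cite{DKW}. If $\E\xi\log\xi=\infty$, then $\E W=\infty$
and $xh(x)\to\infty$. This case is not covered in \cite{DKW}.

The proofs use two classical tools: the size-biased tree of Lyons, Pemantle
and Peres \cite{LPP}, and the first-passage argument behind the
Hoffmann-J\o rgensen inequality \cite{HJ}. Truncated exponential moments were
iterated in \cite{NW} and \cite[Section 7]{DKW} to obtain upper bounds, and a
decomposition of the tree at particles with large progeny appears in
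\cite{FJ}. The new points are the converse bound for the capped recursion, and
an inequality of Hoffmann-J\o rgensen type for trees which turns logarithmic
sharpness into sharpness up to a constant factor.

In Section \ref{sec:prelim} we introduce a truncated process and its
size-biased version. Section \ref{sec:lower} contains the lower bounds,
including the key Proposition \ref{p:key}. In Section \ref{sec:upper} the
upper bounds are reduced to the behaviour of a single family. Theorems
\ref{thm:main} and \ref{thm:log} are proved in Section \ref{sec:proofs}.
Theorems \ref{thm:closed} and \ref{thm:exact} are proved directly, without
evaluating $\Phi$, in Sections \ref{sec:closed} and \ref{sec:exact}.

\section{Preliminary results for a truncated process}
\label{sec:prelim}

We view the process as a family tree. The \emph{weight} of a particle is the
number of its descendants in generation $n$; particles of generation $n$ have
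weight one. We write $s_k$ for $s_k(T)$. Note that $0<h_k<1$, $s_k>1$ and, by
the Markov inequality,
\begin{equation}\label{markov.h}
\Pr\{Z_n\ge x\mid Z_k=1\}\le2h_k.
\end{equation}

\begin{lemma}\label{l:super}
For all $k$ and $z$, we have $\Pr\{Z_n\ge x\mid Z_k=z\}\le\Theta_k(z)$.
Moreover, $s_k\ge T^{h_k}$.
\end{lemma}

\begin{proof}
For numbers $b_i\ge1$ we have $\min(\prod b_i,T)\le\prod\min(b_i,T)$. Taking
$b_i=s_k^{\xi_{k,i}}$, we see that $\min(s_k^{Z_k},T)$, $0\le k\le n$, is a
supermartingale. Hence
$$
\E\{T^{\min(Z_n/x,1)}\mid Z_k=z\}\le\min(s_k^z,T).
$$
Subtracting one and applying the Markov inequality gives the first claim. The
second follows with $z=1$ from Jensen's inequality and
$\min(r,1)\ge1-e^{-r}$.
\end{proof}

If $x\le1$, then $h_0\le\Pr\{Z_n\ge1\}=\Pr\{Z_n\ge x\}\le\Theta_0(1)$, so
$\Phi(x)=h_0$. Theorems \ref{thm:main} and \ref{thm:log} then follow from
\eqref{markov.h}. \emph{From now on we assume $x>1$.}

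Put $N_k:=\lceil1/h_k\rceil$, so that
\begin{equation}\label{Nk}
2\le N_k\le2/h_k,\qquad 1/2\le(N_k-1)h_k<1.
\end{equation}
In every family born in generation $k$, keep only the first $N_k$ children.
This gives the \emph{truncated process} $Y_k\le Z_k$, with family sizes
$\eta_k:=\min(\xi_k,N_k)$. By Lemma \ref{l:super}, $s_k^{N_k}\ge T$.
Therefore,
\begin{equation}\label{same}
\begin{gathered}
\mbox{replacing the $\xi$'s by the $\eta$'s changes neither $s_k$ nor
$\Theta_k$,}\\
\mbox{and $\Theta_k(z)=1$ for $z\ge N_k$.}
\end{gathered}
\end{equation}
Let $Y^{(k)}$ be the weight, in the truncated tree, of a particle of
generation $k$, and let $Y:=Y^{(0)}=Y_n$. Put
$$
u_k:=\E Y^{(k)}/x,\qquad Q_k(z,y):=\Pr\{Y_n\ge y\mid Y_k=z\}.
$$
Then $u_{k-1}=u_k\E\eta_k$ and $\E Y_k=u_0/u_k$.

To a particle $\ell$ of generation $n$ we attach an array ${\bf Y}(\ell)$. Its
$k$th row, $1\le k\le n$, lists the weights of the siblings of the ancestor of
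$\ell$ in generation $k$ (of $\ell$ itself if $k=n$). Let $\widehat{\bf Y}$ be
a random array with independent rows, whose $k$th row consists of
$\widehat\eta_k-1$ independent copies of $Y^{(k)}$, where
$\Pr\{\widehat\eta_k=z\}=z\Pr\{\eta_k=z\}/\E\eta_k$. Conditioning on the first
generation and using induction on $n$, we get the standard size-biasing
formula (cf.\ \cite{LPP}):
\begin{equation}\label{spine}
\E\sum_\ell g({\bf Y}(\ell))=xu_0\,\E g(\widehat{\bf Y})
\quad\mbox{for all }g\ge0.
\end{equation}

Let $X_k$ be the sum of the $k$th row of $\widehat{\bf Y}$, and put
$$
\widehat Y^{(k)}:=1+X_{k+1}+\ldots+X_n,\qquad
\widehat Y:=\widehat Y^{(0)},\qquad v(y):=\Pr\{\widehat Y\ge y\}.
$$
For the array ${\bf Y}(\ell)$, the sum corresponding to $\widehat Y^{(k)}$ is
the weight of the ancestor of $\ell$ in generation $k$. By \eqref{spine},
$\widehat Y^{(k)}$ has the size-biased distribution of $Y^{(k)}$. Define
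$$
V_k:=\frac{\E\widehat Y^{(k)}}{x}
=\frac1x+\sum_{j>k}u_j\E(\widehat\eta_j-1),\qquad V:=V_0.
$$
Then $V_k\le V$ and $\E(Y^{(k)})^2=xV_k\,\E Y^{(k)}$. Consequently, if $S$ is
a sum of independent copies of variables $Y^{(k)}$, possibly with different
$k$, then
\begin{equation}\label{var}
{\rm Var}\,S\le xV\,\E S.
\end{equation}
Since $\widehat Y^{(k)}\le\widehat Y$, the expected sum of those entries of
$\widehat{\bf Y}$ which are at least $y$ is
\begin{equation}\label{big}
\sum_k\E(\widehat\eta_k-1)\,xu_k\Pr\{\widehat Y^{(k)}\ge y\}\le xVv(y).
\end{equation}

We shall \emph{explore} arrays in the order of rows $n,n-1,\ldots,1$. In each
row we first reveal its length, and then its entries one by one. The
\emph{running total} is one plus the sum of the revealed entries. When the
exploration is stopped according to what has been revealed, the remaining
entries of the current row and the remaining rows are conditionally
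independent and keep their original distributions.

\begin{lemma}\label{l:basic}
For all $k$ and $z$,
\begin{gather}
\E\eta_k\ge h_{k-1}/h_k,\qquad
\frac{u_k}{1+V_k}\le1-\E e^{-Y^{(k)}/x}\le h_k\le u_k,\label{hu}\\
1+V_{k-1}\le(1+V_k)\bigl(1+h_k\E(\widehat\eta_k-1)\bigr)\le2(1+V_k),
\label{Vstep}\\
\Theta_k(z)\le zu_k.\label{Theta.u}
\end{gather}
\end{lemma}

\begin{proof}
We have $h_{k-1}\le\E\min(h_k\xi_k,1)\le h_k\E\eta_k$. As $h_n\le1/x=u_n$,
induction gives $h_k\le u_k$. The bound $1-\E e^{-Y^{(k)}/x}\le h_k$ holds
because truncation decreases weights. By $1-e^{-r}\ge r/(1+r)$ and Jensen's
inequality,
$$
1-\E e^{-Y^{(k)}/x}\ge u_k\E\frac1{1+\widehat Y^{(k)}/x}\ge\frac{u_k}{1+V_k}.
$$
This proves \eqref{hu}. Since $V_{k-1}-V_k=u_k\E(\widehat\eta_k-1)$, the bound
\eqref{Vstep} follows from \eqref{hu} and \eqref{Nk}. Finally, \eqref{same}
and induction give $s_k\le\E T^{Y^{(k)}/x}$. The variable $Y^{(k)}$ is
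bounded, so letting $T\downarrow1$ yields \eqref{Theta.u}.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

The first lemma transfers lower bounds from the size-biased process to the
original one.

\begin{lemma}\label{l:transfer}
For every $y>0$, with $L:=1+3V+2y/x$,
$$
\E\{\widehat Y;\widehat Y\ge y\}\le Lx\,v(y)
\qquad\mbox{and}\qquad
\Pr\{Y\ge y\}\ge u_0v(y)/L.
$$
The same holds for $Y^{(k)}$ and $\widehat Y^{(k)}$, with $u_k$ and $V_k$ in
place of $u_0$ and $V$.
\end{lemma}

\begin{proof}
The first bound is trivial for $y\le1$. For $y>1$, explore $\widehat{\bf Y}$
and stop when the running total reaches $y$; this happens with probability
$v(y)$. If the last revealed entry is less than $y$, the running total is less
than $2y$. Otherwise it is less than $y$ plus this entry, and such entries
contribute at most $xVv(y)$ to the expectation, by \eqref{big}. The rest of
the current row has conditional mean at most $(N_k-1)xu_k\le(1+V)x$, by
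\eqref{Nk} and \eqref{hu}. The remaining rows have mean at most $xV$. Adding
up gives the first bound. By the Cauchy--Schwarz inequality, for $v(y)>0$,
$$
\Pr\{Y\ge y\}=xu_0\E\{1/\widehat Y;\widehat Y\ge y\}
\ge\frac{xu_0v(y)^2}{\E\{\widehat Y;\widehat Y\ge y\}},
$$
which gives the second. The last claim is the same statement for the process
started in generation $k$.
\end{proof}

If $V$ is not small, then the tail is of order $h_0$.

\begin{lemma}\label{l:nonrare}
If $0<\theta\le2$ and $V\ge\theta$, then
$\Pr\{Z_n\ge\theta x/2\}\ge\theta h_0/648$.
\end{lemma}

\begin{proof}
Let $k$ be the largest index with $V_k\ge\theta$. Then $V_k\le5$, by
\eqref{Vstep} if $k<n$ and because $V_n=1/x$ if $k=n$. For $y=\theta x/2$ we
have $\E\{\widehat Y^{(k)};\widehat Y^{(k)}\ge y\}\ge xV_k-y\ge y$. Lemma
\ref{l:transfer} applies with $L\le18$. It gives
$\Pr\{\widehat Y^{(k)}\ge y\}\ge\theta/36$, and then
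$\Pr\{Y^{(k)}\ge y\}\ge au_k\ge ah_k$, where $a:=\theta/648$. The function
$r\mapsto1-(1-r)^z$ is concave and vanishes at zero. Hence
$$
\Pr\{Z_n\ge y\}\ge\E\bigl(1-(1-ah_k)^{Z_k}\bigr)
\ge a\E\bigl(1-(1-h_k)^{Z_k}\bigr)=ah_0.\qedhere
$$
\end{proof}

For small $V$, we show that the capped recursion cannot grow much unless
$\widehat Y$ has a substantial tail. This is the key estimate of the paper.

\begin{proposition}\label{p:key}
Let $0<\delta\le1/4$ and $V\le1/8$. If $T>1$ satisfies
\begin{equation}\label{cond.T}
32\,v(\delta x)\,T^{1+3\delta}\le\delta,
\end{equation}
then $s_0(T)-1\le u_0T^\delta/\delta$.
\end{proposition}

\begin{proof}
Put $y:=\delta x$, $v:=v(y)$ and $\lambda:=x^{-1}\log T$, so that
$e^{\lambda y}=T^\delta$. By \eqref{cond.T}, $v<1$, and therefore $y>1$.

\emph{Step 1: $s_k$ is the exponential moment of a smaller process.}
Let $r_k:=\log T/\log s_k\ge1$. If $\eta_k\le r_k$, put $\zeta_k:=\eta_k$.
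Otherwise let $\zeta_k$ be $\lfloor r_k\rfloor$ or $\lceil r_k\rceil$, chosen
by an independent coin so that the conditional mean of $s_k^{\zeta_k}$ is $T$.
Then, using \eqref{same},
$$
\min(\eta_k,1)\le\zeta_k\le\eta_k,\qquad s_k^{\zeta_k-1}\le T,\qquad
\E s_k^{\zeta_k}=s_{k-1}.
$$
Let $U^{(k)}\le Y^{(k)}$ be the weight of a particle of generation $k$ in the
tree with family sizes $\zeta$. Since $s_n=e^\lambda$, induction gives
$\E e^{\lambda U^{(k)}}=s_k$.

Let $(\widehat\eta_k,\nu_k+1)$ have the distribution of $(\eta_k,\zeta_k)$
biased by $\eta_k$. Then
$$
0\le\nu_k\le\widehat\eta_k-1,\qquad s_k^{\nu_k}\le T,\qquad
z\Pr\{\zeta_k=z\}\le\E\eta_k\,\Pr\{\nu_k=z-1\}.
$$
Fix $j<n$. Let ${\bf U}^*$ be an array with independent rows $k=j+1,\ldots,n$,
whose $k$th row consists of $\nu_k$ independent copies of $U^{(k)}$. Apply the
size-biasing formula to the $\zeta$-tree rooted in generation $j$. By the last
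inequality above, its arrays ${\bf U}(\ell)$ satisfy
\begin{equation}\label{spine.U}
\E\sum_\ell g({\bf U}(\ell))\le xu_j\,\E g({\bf U}^*)
\quad\mbox{for all }g\ge0.
\end{equation}

Let $U^*$ be one plus the sum of the entries of ${\bf U}^*$, and let
$D:=\sum_{k>j}\nu_ku_k$. Then
\begin{equation}\label{two.prob}
\Pr\{U^*\ge y\}\le v,\qquad\Pr\{D\ge1\}\le2v.
\end{equation}
The first bound holds because $U^*$ is stochastically smaller than
$\widehat Y$. For the second, note that
$D\le\widehat D:=\sum_k(\widehat\eta_k-1)u_k$. Given the $\widehat\eta$'s, the
variable $\widehat Y-1$ has mean $x\widehat D$. On $\{\widehat D\ge1\}$, by
\eqref{var} and the Chebyshev inequality, it exceeds $x/2\ge y$ with
conditional probability at least $1-4V\ge1/2$.

In the next two steps we prove, by backward induction, that
\begin{equation}\label{induction}
B_k:=\E\{e^{\lambda U^{(k)}};U^{(k)}\ge y\}\le u_k.
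\end{equation}
We have $B_n=0$ because $y>1$. Assume \eqref{induction} for all $k>j$, and put
$$
A:=\prod_{k>j}\E s_k^{\nu_k}<\infty.
$$

\emph{Step 2: $A\le2eT^\delta$.}
For $k>j$, define $b_k\ge0$ by
$$
s_k=e^{b_k}\,\E\exp\bigl(\lambda U^{(k)}\I\{U^{(k)}<y\}\bigr).
$$
The last expectation is at least $\max(1,s_k-B_k)$. Hence
$b_k\le B_k\le u_k\le2$, by the induction hypothesis and \eqref{hu}.

Give an entry $U$ in the $k$th row of ${\bf U}^*$ the score
$\lambda U\I\{U<y\}+b_k$. This score lies in $[0,\lambda y+2]$ and has
exponential moment $s_k$. So the total score $\Sigma$ satisfies
$\E e^\Sigma=A$. Also $\Sigma\le\lambda U^*+D$, and \eqref{two.prob} gives
$\Pr\{\Sigma\ge\lambda y+1\}\le3v$.

Explore ${\bf U}^*$ and stop when the accumulated score reaches $\lambda y+1$.
At that moment it is at most $2\lambda y+3$. The score of the rest of the
current row has conditional exponential moment at most $s_k^{\nu_k}\le T$. The
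remaining rows contribute a factor of at most $A$. Therefore,
$$
A\le eT^\delta+3v\cdot e^3T^{2\delta}\cdot TA\le eT^\delta+A/2,
$$
by \eqref{cond.T} and $\delta\le1/4$. As $A$ is finite, $A\le2eT^\delta$.

\emph{Step 3: $B_j\le u_j$.}
Suppose $U^{(j)}\ge y$. Since $y>1$, the tree contains a particle $w$ of weight
at least $y$, all of whose children have weights less than $y$. Let $\ell$ be
one of the descendants of $w$ in generation $n$; there are at least $y$ of
them. In the exploration of ${\bf U}(\ell)$, the running total reaches $y$
while we are still revealing weights of descendants of $w$, and all these
weights are less than $y$. Thus ${\bf U}(\ell)$ lies in the set $\mathcal E$ of
arrays whose running total reaches $y$ and is less than $2y$ when it first
does so. By \eqref{spine.U},
$$
B_j\le\frac1y\,\E\sum_\ell e^{\lambda U^{(j)}}\I\{{\bf U}(\ell)\in\mathcal E\}
\le\frac{u_j}{\delta}\,\E\{e^{\lambda U^*};{\bf U}^*\in\mathcal E\}.
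$$
Stop the exploration of ${\bf U}^*$ when the running total reaches $y$. As in
Step 2, the unexplored part contributes a factor of at most $TA$. By
\eqref{two.prob}, Step 2 and \eqref{cond.T},
$$
B_j\le\frac{u_j}\delta\,v\,T^{2\delta}\,TA
\le u_j\,\frac{2e\,v\,T^{1+3\delta}}{\delta}\le u_j.
$$
This completes the induction.

Finally, convexity of the exponential function on $[0,y]$ gives
$$
s_0-1\le\frac{e^{\lambda y}-1}{y}\,\E U^{(0)}+B_0
\le\frac{T^\delta-1}{\delta}\,u_0+u_0\le\frac{u_0T^\delta}{\delta}.\qedhere
$$
\end{proof}

\section{Upper bounds: a reduction to a single family}
\label{sec:upper}

The next lemma is an inequality of Hoffmann-J\o rgensen type for trees. Its
point is that all tail probabilities on the right appear squared.

\begin{lemma}\label{l:HJ}
We have
$$
\Pr\{Y\ge4x\}\le u_0v(x)^2+\sum_{k=1}^n\frac{u_0}{u_{k-1}}
\E\{Q_k(\eta_k,x)^2;\eta_k\ge2\}.
$$
\end{lemma}

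\begin{proof}
On $\{Y\ge4x\}$ there is a particle $w$ of weight at least $x$, all of whose
children have weights less than $x$.

Suppose first that the weight of $w$ is at least $3x$. Then $w$ has at least
two children. Add up their weights in order. When the sum first reaches $x$ it
is less than $2x$, so the remaining children have total weight greater than
$x$. For a particle of generation $k-1$ with $z$ children, such a splitting has
probability at most $Q_k(z,x)^2$. Since $\E Y_{k-1}=u_0/u_{k-1}$, this case is
bounded by the sum in the statement.

Suppose now that the weight of $w$ is less than $3x$. Then more than $x$
particles of generation $n$ do not descend from $w$. Hence at least $x$
particles $\ell$, namely the descendants of $w$, have arrays for which
$$
\widehat Y^{(k+1)}<x\le\widehat Y^{(k)}\quad\mbox{and}\quad
X_1+\ldots+X_k\ge x\quad\mbox{for some }k.
$$
For $\widehat{\bf Y}$, the events
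$\{\widehat Y^{(k+1)}<x\le\widehat Y^{(k)}\}$ are disjoint and have total
probability $v(x)$. The $k$th of them is independent of $X_1+\ldots+X_k$, and
this sum is at most $\widehat Y$. So the displayed event has probability at
most $v(x)^2$. By \eqref{spine} and the Markov inequality, the second case has
probability at most $u_0v(x)^2$.
\end{proof}

The following more precise bound is needed only for Theorem \ref{thm:exact}.

\begin{lemma}\label{l:fine}
For $0<\eps<r\le1$,
$$
\Pr\Bigl\{\widehat Y\ge rx,\ \max_k(\widehat\eta_k-1)u_k\le r-\eps\Bigr\}
\le24\eps^{-2}\,V\,v(\eps x/4).
$$
\end{lemma}

\begin{proof}
Put $y:=\eps x/4$. If $y\le1$, then $v(y)=1$ and $V\ge1/x\ge\eps/4$, so the
bound is trivial. Let $y>1$. By \eqref{big}, some entry of $\widehat{\bf Y}$ is
at least $y$ with probability at most $4Vv(y)/\eps$.

Stop the exploration when the running total reaches $y$. If all entries are
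less than $y$, the total at that moment is less than $2y$. On the event in
question, the rest of the current row has conditional mean at most
$(r-\eps)x$. To reach $rx$, either this rest must exceed its mean by $y$, or
the remaining rows must sum to at least $y$. By \eqref{var} and the Chebyshev
and Markov inequalities, the conditional probabilities of these events are at
most $16V/\eps^2$ and $4V/\eps$. The exploration stops with probability $v(y)$,
and the lemma follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:log}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem {\rm\ref{thm:log}}]
The first claim follows from \eqref{markov.h} and Lemma \ref{l:super}. For the
second, put $\delta:=\eps/4$ and $\theta:=\delta^2/128$. If $V\ge\theta$, then
Lemma \ref{l:nonrare} gives $h_0\le C_\eps\Pr\{Z_n\ge\theta x/2\}$, which
suffices.

Let $V<\theta$. By the Markov inequality,
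$v:=v(\delta x)\le V/\delta\le\delta/128$. If $v>0$, choose $T$ so that
equality holds in \eqref{cond.T}; then $T\ge2$. Proposition \ref{p:key} yields
$$
\Theta_0(1)\le\frac{s_0(T)-1}{T-1}\le\frac2\delta\,u_0T^{\delta-1}
\le C_\eps u_0v^{(1-\delta)/(1+3\delta)}\le C_\eps u_0^\eps(u_0v)^{1-\eps}.
$$
If $v=0$, the same bound follows by letting $T\to\infty$. It remains to note
that $u_0\le2h_0$ by \eqref{hu}, and that $u_0v\le2\Pr\{Z_n\ge\delta x\}$ by
Lemma \ref{l:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Here $C$ denotes absolute constants which may change from line to line. Let
$$
R:=\sum_{k=1}^n\frac{\E\{\Theta_k(\xi_k)^2;\xi_k\ge2\}}{h_{k-1}}.
$$
By \eqref{same} and $N_k\ge2$, we may replace $\xi_k$ by $\eta_k$ in $R$.

\emph{The left inequality.} By \eqref{markov.h}, $\Pr\{Z_n\ge4x\}\le2h_0$. So
it suffices to show that
\begin{equation}\label{goal}
\Pr\{Z_n\ge4x\}\le C\bigl(\Theta_0(1)^2/h_0+h_0R\bigr).
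\end{equation}
If $V\ge2$, then Lemmas \ref{l:super} and \ref{l:nonrare} give
$\Theta_0(1)\ge\Pr\{Z_n\ge x\}\ge h_0/324$, and \eqref{goal} follows.

Let $V<2$. Then $u_0/u_{k-1}\le3h_0/h_{k-1}$ by \eqref{hu}. If $Z_n\ne Y$, then
some particle of the truncated tree has lost a child. Since
$\Theta_k(z)=1$ for $z\ge N_k$,
$$
\Pr\{Z_n\ne Y\}\le\sum_{k=1}^n\frac{u_0}{u_{k-1}}\Pr\{\xi_k>N_k\}\le3h_0R.
$$
Next, $Q_k(z,x)\le\Theta_k(z)$, so the sum in Lemma \ref{l:HJ} is at most
$3h_0R$. Finally, Lemma \ref{l:transfer} gives
$$
u_0v(x)^2\le81\Pr\{Y\ge x\}^2/u_0\le81\,\Theta_0(1)^2/h_0.
$$
Now \eqref{goal} follows from Lemma \ref{l:HJ}.

\emph{The right inequality.} If $V\ge1$, then
$\Phi(x)\le h_0\le648\Pr\{Z_n\ge x/2\}$ by Lemma \ref{l:nonrare}. Let $V<1$, so
that $h_k\le u_k\le2h_k$. Put $y:=x/(2C_{1/2})$, where $C_{1/2}\ge1$ is the
constant of Theorem \ref{thm:log} for $\eps=1/2$. By \eqref{Theta.u},
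$\Theta_0(1)\le2\min(h_0,\Theta_0(1))$. Hence Theorem \ref{thm:log} gives
\begin{equation}\label{first.term}
\Theta_0(1)^2/h_0\le C\,\Pr\{Z_n\ge2y\}.
\end{equation}

To estimate $R$, fix $k$ and $z\ge2$. We apply Theorem \ref{thm:log} to the
process with successive family sizes $z,\eta_{k+1},\ldots,\eta_n$, the first of
which is constant. By \eqref{same}, the quantity $\Theta_0(1)$ for this process
equals $\Theta_k(z)$. The quantity $h_0$ for this process is
$h':=1-(\E e^{-Y^{(k)}/x})^z$. By \eqref{hu},
$$
1-e^{-zu_k/2}\le h'\le zu_k.
$$
In particular, \eqref{Theta.u} gives $\Theta_k(z)\le\min(1,zu_k)\le3h'$.
Therefore,
$$
\Theta_k(z)^2\le9\min(h',\Theta_k(z))^2\le Czu_k\,Q_k(z,2y)
\le2Czu_k\,Q_k(z-1,y).
$$
The last step uses
$Q_k(z,2y)\le Q_k(z-1,y)+Q_k(1,y)\le2Q_k(z-1,y)$.

Now take $z=\eta_k$. Since
$u_k\E\{\eta_kQ_k(\eta_k-1,y);\eta_k\ge2\}=u_{k-1}\Pr\{X_k\ge y\}$, we obtain
$R\le C\sum_k\Pr\{X_k\ge y\}$. The $X_k$ are independent, so
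$$
\min\Bigl(1,\sum_k\Pr\{X_k\ge y\}\Bigr)\le2\Pr\Bigl\{\max_kX_k\ge y\Bigr\}
\le2v(y).
$$
By Lemma \ref{l:transfer},
$h_0\min(1,R)\le Cu_0v(y)\le6C\,\Pr\{Z_n\ge y\}$. Together with
\eqref{first.term}, this completes the proof.
\end{proof}

\section{Heavy tails without regularity; proof of Theorem \ref{thm:closed}}
\label{sec:closed}

In this section constants may depend on $\F$ and $y_0$. The function $H_n$ is
nonincreasing. It suffices to treat finite $n$; the case $n=\infty$ then
follows by a passage to the limit, after doubling $C$.

We start with the lower bound. Lemma 9 of \cite{DKW} states that, if
$\E\xi\log\xi<\infty$, then
$\Pr\{W_n>x\}\ge(1+o(1))G_n((1+\eps)x)$ as $x\to\infty$, uniformly in $n$, for
every $\eps>0$. So $\Pr\{W_n>x\}\ge G_n(2x)/2$ for large $x$. It remains to
bound $\F(y)^{Cx/y}$ for $y_0\le y\le Cx$. If $y>2m^2x$, this quantity is at
most $\F(y)\le G_n(2x)$.

Let $y\le2m^2x$ and $j:=\lceil2m^2x/y\rceil\le4m^2x/y$. By assumption, there is
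a constant $a$ such that $\Pr\{\xi\ge j\}\ge e^{-aj}\ge\F(y)^{aj}$ for all
$j\ge1$. Requiring $j$ particles of the first generation to have more than $y$
children each, we get
$$
\Pr\{Z_2>2m^2x\}\ge\F(y)^{(a+1)j}\ge\F(y)^{Cx/y}
\quad\mbox{if }C\ge4m^2(a+1).
$$
The $W_n$ are uniformly integrable with mean one. By the law of large numbers,
$\Pr\{W_n>x\mid Z_2>2m^2x\}\to1$ as $x\to\infty$, uniformly in $n\ge2$. This
proves the lower bound.

For the upper bound, let $x\ge y_0$ and define $\rho$ by
$e^{-\rho x}=\sup_{y_0\le y\le x}\F(y)^{x/y}$. Then
$0<\rho\le\rho_0:=-y_0^{-1}\log\F(y_0)$, and
\begin{equation}\label{rho}
\F(y)\le e^{\rho_0y_0}e^{-\rho\min(y,x)}\quad\mbox{for all }y\ge0.
\end{equation}
Replace $\xi_k$ by $\xi'_k:=\xi_k\I\{\xi_k\le m^kx\}$, and denote the resulting
version of $W_n$ by $W_n'$. Then $\Pr\{W_n\ne W_n'\}\le G_n(x)$.

Put $\beta:=\min(\delta,1)/2$ and $\lambda:=\kappa\rho/2$, where $\kappa>0$ is a
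small constant. Let $0\le t\le2\lambda/m^k$ and $0\le y\le m^kx$. Then
$ty\le\kappa\rho\min(y,x)$, and \eqref{rho} gives
$$
e^{ty}-1\le(ty)^\beta e^{ty}\le C(ty)^\beta\,\F(y)^{-\kappa}.
$$
Since $\E\xi^{1+\delta}<\infty$, the integral
$\int_0^\infty y^\beta\F(y)^{1-\kappa}dy$ is bounded for small $\kappa$. Hence
$$
\log\E e^{t\xi'_k}\le mt+t\int_0^{m^kx}(e^{ty}-1)\F(y)dy\le mt(1+C_1t^\beta),
$$
where $C_1$ does not depend on $\kappa$, $k$ or $x$.

Set $t_n:=\lambda/m^n$ and $t_{k-1}:=\log\E e^{t_k\xi'_k}$. Choose $\kappa$ so
small that $C_1\sum_{i\ge1}(\kappa\rho_0/m^i)^\beta\le\log2$. Backward
induction gives
$$
m^kt_k\le\lambda\prod_{i>k}\bigl(1+C_1(2\lambda/m^i)^\beta\bigr)\le2\lambda.
$$
Thus $\E e^{\lambda W_n'}=e^{t_0}\le e^{2\lambda}$. With $K:=2+2/\kappa$,
$$
\Pr\{W_n>Kx\}\le G_n(x)+e^{2\lambda-\lambda Kx}\le G_n(x)+e^{-\rho x}=H_n(x).
$$
This completes the proof of Theorem \ref{thm:closed}.

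\section{Intermediate regularly varying tails; proof of Theorem
\ref{thm:exact}}
\label{sec:exact}

In this section constants may depend on $\F$, and all limits as $h_0\to0$ are
uniform in $n$. The map $h\mapsto1-\E(1-h)^\xi$ is continuous, strictly
increasing and equivalent to $mh$ at zero. Hence $h_{k-1}/h_k\to m$ uniformly
in $k$ as $h_0\to0$. In particular, $1/x\le2h_n\le2h_0$ for small $h_0$. Put
$$
\gamma(r):=\sum_{k=1}^n\frac{\F(r/h_k)}{h_{k-1}},\qquad\gamma:=\gamma(1).
$$
We have to show that $\Pr\{Z_n>x\}\sim h_0\gamma$. By intermediate regular
variation, $\gamma(r)/\gamma\to1$ as $h_0\to0$ and then $r\to1$. So it suffices
to prove that, for every small $\eps>0$,
\begin{equation}\label{sandwich}
(1+o(1))h_0\gamma(1+\eps)\le\Pr\{Z_n>x\}\le(1+o(1))h_0\gamma(1-2\eps).
\end{equation}

First we estimate $V$. Intermediate regular variation implies that
$\F(y/2)/\F(y)$ is bounded. Hence there is $\alpha\ge1$ such that
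$\F(ry)\le Cr^{-\alpha}\F(y)$ for all $y>0$ and $0<r\le2$. This gives
$\gamma(r)\le Cr^{-\alpha}\gamma$ and $\gamma\ge\F(1/h_1)\ge h_0^\alpha/C$.
Since the $h_k$ decrease geometrically,
\begin{equation}\label{spacing}
\frac{r\F(r/h_k)}{h_{k-1}}\le C\int_{r/h_{k-1}}^{r/h_k}\F(y)dy.
\end{equation}
Summing over $k$, we see that $r\gamma(r)\le C$ and that $\gamma\to0$. By
\eqref{Nk} and \eqref{hu},
\begin{align*}
\sum_kh_k\E(\widehat\eta_k-1)
&\le\sum_k\frac{h_k^2}{h_{k-1}}\E\min(\xi,2/h_k)^2=2\int_0^2r\gamma(r)dr\\
&\le C\int_0^2\min(1,r^{-\alpha}\gamma)dr\le3C\gamma^{1/(\alpha+1)}.
\end{align*}
Also $V_n=1/x\le C\gamma^{1/\alpha}$. Therefore \eqref{Vstep} yields
\begin{equation}\label{V.small}
V\le C\gamma^{1/(\alpha+1)}\to0.
\end{equation}

Next we estimate $v$. Fix $r\in(0,1]$. For $V\le1$, by \eqref{Nk} and
\eqref{hu},
$$
\sum_k\Pr\{(\widehat\eta_k-1)u_k>r/2\}
\le\sum_k\frac{N_k\F(r/(4h_k))}{\E\eta_k}\le2\gamma(r/4)\le C_r\gamma.
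$$
Lemma \ref{l:fine} with $\eps=r/2$ now gives
$v(rx)\le C_r(\gamma+Vv(rx/8))$. Iterating this $\lceil\alpha\rceil+1$ times
and using \eqref{V.small}, we obtain
\begin{equation}\label{v.small}
v(rx)=O(\gamma)\quad\mbox{for every fixed }r\in(0,1].
\end{equation}

We now prove the upper bound in \eqref{sandwich}. Let $\mathcal B$ be the event
that, for some $k$, a particle of generation $k-1$ of the truncated tree has
more than $(1-2\eps)/h_k$ children in the original tree. By \eqref{hu},
$$
\Pr\{\mathcal B\}\le\sum_k\frac{u_0}{u_{k-1}}\F\Bigl(\frac{1-2\eps}{h_k}\Bigr)
\le(1+V)h_0\gamma(1-2\eps).
$$
Outside $\mathcal B$ we have $Z_n=Y$. Moreover, if $V\le\eps$, all families in
generation $k$ then have size at most $(1-\eps)/u_k$. By \eqref{spine}, Lemma
\ref{l:fine}, \eqref{V.small} and \eqref{v.small},
$$
\Pr\{Z_n>x,\ \mathcal B^c\}
\le u_0\Pr\Bigl\{\widehat Y\ge x,\ \max_k(\widehat\eta_k-1)u_k\le1-\eps\Bigr\}
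=o(h_0\gamma).
$$
This gives the upper bound.

For the lower bound, let $\pi_k:=\Pr\{Z_n>x\mid Z_k=1\}$, so that
$\pi_k\le2h_k$. Consider a particle of generation $k-1$ with $z$ children. If
$z>(1+\eps)/h_k$, then the truncated subtrees of these children have total mean
weight greater than $(1+\eps)x$. By \eqref{var}, their total weight exceeds $x$
with probability at least $1-2V/\eps^2$. If $z<N_k$, then one of the children
has weight greater than $x$ with probability
$$
1-(1-\pi_k)^z\ge z\pi_k\bigl(1-2(z-1)h_k\bigr).
$$
By \eqref{Nk}, the right side is nonpositive at $z=N_k$. Hence
$$
\pi_{k-1}\ge\Bigl(1-\frac{2V}{\eps^2}\Bigr)\F\Bigl(\frac{1+\eps}{h_k}\Bigr)
+\bigl(1-2h_k\E(\widehat\eta_k-1)\bigr)\pi_k\,\E\eta_k.
$$
We iterate this inequality and use $\sum_kh_k\E(\widehat\eta_k-1)\le V$. For
small $V$ this gives
$$
\pi_0\ge(1-2V)\Bigl(1-\frac{2V}{\eps^2}\Bigr)
\sum_k\frac{u_0}{u_{k-1}}\F\Bigl(\frac{1+\eps}{h_k}\Bigr).
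$$
By \eqref{hu} and \eqref{V.small}, this is the lower bound in
\eqref{sandwich}. Thus \eqref{exact.n} is proved.

To deduce \eqref{exact.W}, apply \eqref{exact.n} at the level $c_nx$, with $x$
large and fixed, and let $n\to\infty$. For every fixed $k$ we have
$h_k\to h(m^kx)$. By \eqref{spacing}, the terms of $\gamma$ with $k>K$ sum to
at most $C\int_{1/h_K}^\infty\F(y)dy$, which is uniformly small for large $K$.
Furthermore,
$$
\limsup_{n\to\infty}\Pr\{Z_n>(1+\eps)c_nx\}\le\Pr\{W>x\}
\le\liminf_{n\to\infty}\Pr\{Z_n>c_nx\},
$$
and $h(y)/(1+\eps)\le h((1+\eps)y)\le h(y)$ by concavity. By intermediate
regular variation, the factor $1+\eps$ and the jumps of $\F$ change the
limiting series by a factor which tends to one as $x\to\infty$ and then
$\eps\to0$. This proves \eqref{exact.W}.

Finally, $h(m^{k-1}x)/h(m^kx)\to m$ as $x\to\infty$, uniformly in $k\ge1$. If
$\F$ is regularly varying with index $-1$, then, again uniformly in $k$,
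$$
\frac{\F(1/h(m^kx))}{h(m^{k-1}x)}
\sim\frac1{m\log m}\int_{1/h(m^{k-1}x)}^{1/h(m^kx)}\F(y)dy.
$$
Summing over $k$ gives \eqref{exact.1} and completes the proof of Theorem
\ref{thm:exact}.

\end{document}
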